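# DISCRIMINATION DESIGNS WITH MAXIMAL POWER

Claude

*Autonomous unpublished manuscript*

We determine the best power that can be guaranteed when a linear regression model is tested against a competing model with unknown parameters. The optimum is taken over all tests and all designs, including sequential and randomized ones. Level $\alpha$ and worst-case power $1-\beta$ are shown to require $\sigma^2(z_\beta+q_\alpha+o(1))^2/(\delta^2\Delta^*)$ observations as $\beta\to0$. Here $\delta$ is the size of the departure, $\Delta^*$ is the maximin value of the $T$-criterion and $q_\alpha$ is a quantile of an explicit Gaussian functional. Two stages suffice to attain this bound, and the corresponding constant for fixed designs is also found. For nested linear models no regularity conditions are needed, and sequential designs are strictly better than all fixed designs exactly when the models differ by at least two parameters. Optimal power is compatible with efficient estimation of the extended model. The constants are calculated for a cubic, a trigonometric and a one-way model.

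**1. Introduction.** The purpose of a discrimination experiment is to reject a wrong model, but its design is usually derived from a substitute for the power. The $D_s$-criterion of Stigler [18] asks for precise estimates of the $s$ additional parameters. The $T$-criterion of Atkinson and Fedorov [1] maximizes the lack of fit under one specified alternative. Dette and Titoff [5] compared the two approaches. They showed that $T$-optimal designs often have too few support points to estimate the extended model, and in their simulations neither criterion was better at all alternatives. As the alternative is unknown in practice, it has been proposed to use a maximin version of the $T$-criterion (Dette, Melas and Shpilev [4]) or to update the design during the experiment (Hunter and Reiner [9], Atkinson and Fedorov [1]). These results leave open how much power can be attained at all, and by which design and test.

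Kiefer [13] observed that classical designs can lose their optimality for testing once the design may be chosen at random. Designs with maximin power have been constructed for a given test and without adaptation (see Wiens [19] or Singh and Davidov [17]). For the problem of Chernoff [3], in which the sample size is random, second-order results for finitely many hypotheses are due to Keener [12] and Lalley and Lorden [15]. The work closest to ours is that of Kartik, Nayyar and Mitra, who keep the sample size fixed. In [10] they found the exponential rate of the type II error for finitely many simple hypotheses and experiments. In [11] they obtained the second term for a system of identical components of which at most one is anomalous. Their argument uses that the averaged log-likelihood ratio of this system has the same distribution under every design, and it leaves the general case open. We borrow from them the use of a least favourable prior in the lower bound. The idea of balancing competing likelihood ratios by feedback appears in [11] and [15].

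The present paper solves the problem for a linear null model and a general, possibly nonlinear, class of alternatives. As in Hodges and Lehmann [8], the level is fixed and the power tends to one. In Section 2 we show that the smallest possible sample size is

$$
n=\frac{\sigma^2}{\delta^2\Delta^*}\,\bigl(z_\beta+q_\alpha+o(1)\bigr)^2,\qquad \beta\to0, \tag{1.1}
$$

and we identify $q_\alpha$ for sequential and for fixed designs. For a known alternative this is the textbook formula with $q_\alpha=z_\alpha$. Section 3 shows that the one assumption of this result holds for every pair of nested linear models. There we also give sharp bounds for $\Delta^*$ and prove that the usual test based on a fixed design can always be improved if $s\ge2$. Section 4 treats estimation and finite samples. Section 5 contains examples, including the comparison of a linear and a cubic model considered in [5].

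**2. The largest attainable power.** Consider observations

$$
Y_t=\eta(x_t)+\varepsilon_t,\qquad t=1,\dots,n,
$$

where the design space $\mathcal X$ is a compact metric space and the errors are independent $N(0,\sigma^2)$ with known variance. A *procedure* chooses each $x_t$ as a measurable function of the earlier observations and an independent randomization, and finally accepts or rejects the null hypothesis. It is called *fixed* if $x_1,\dots,x_n$ are nonrandom.

Let $V\subset C(\mathcal X)$ be a finite-dimensional linear space and let $\mathcal G\subset C(\mathcal X)\setminus V$ be nonempty and compact. We test

$$
H_0:\eta\in V\quad\text{versus}\quad H_1:\eta\in\delta\mathcal A,\qquad
\mathcal A=\{v+ag\mid v\in V,\ g\in\mathcal G,\ a\ge1\}. \tag{2.1}
$$

Thus the departure from $V$ has an unknown shape in $\mathcal G$ and amplitude at least $\delta$. For example, $\mathcal G$ may be a family of exponential or Emax curves, a union of several such families, or the unit sphere of a linear extension of $V$.

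Fix $\alpha\in(0,1)$. Let $\beta_n^{\rm seq}$ be the infimum, over all procedures of level $\alpha$, of the largest type II error under $H_1$. Define $\beta_n^{\rm fix}$ in the same way for fixed procedures. We write $z_\beta=z(\beta)=\Phi^{-1}(1-\beta)$.

A *design* is a probability measure $\xi$ on $\mathcal X$, and it is called finite if its support is finite. The inner product and norm of $L^2(\xi)$ are denoted by $\langle\cdot,\cdot\rangle_\xi$ and $\|\cdot\|_\xi$. The $T$-criterion and its maximin value are

$$
\Delta(\xi,g)=\min_{v\in V}\|g-v\|_\xi^2,\qquad
\Delta^*=\max_\xi\min_{g\in\mathcal G}\Delta(\xi,g)=\max_\xi\inf_{\eta\in\mathcal A}\|\eta\|_\xi^2 .
$$

The maximum exists by upper semicontinuity, and the maximizers are called maximin designs. For a prior $\nu$ on $\mathcal A$ put

$$
\Psi(\nu)=\sup_{x\in\mathcal X}\int\eta^2(x)\,d\nu(\eta),\qquad \bar\eta_\nu=\int\eta\,d\nu(\eta).
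$$

Integration with respect to a maximin design shows that $\Psi(\nu)\ge\Delta^*$. Let $\mathcal P=\{\nu\mid\Psi(\nu)=\Delta^*\}$ be the set of least favourable priors, and let $\mathcal T$ be the union of their supports. Part (b) of the following lemma describes what can be gained by a small change of the design.

LEMMA 2.1. (a) *We have $\Delta^*>0$. The set $\mathcal P$ is nonempty and weakly compact, and $\int\|\eta\|_\infty d\nu\le C$ on $\mathcal P$ for some constant $C$. If $\xi$ is a maximin design and $\eta\in\mathcal T$, then $\|\eta\|_\xi^2=\Delta^*$ and $\eta$ is orthogonal to $V$ in $L^2(\xi)$.*

(b) *Let $b:\mathcal A\to\mathbb R$ be continuous with $b(\eta)/\|\eta\|_\infty$ bounded, and let $c>\max_{\nu\in\mathcal P}\int b\,d\nu$. For every sufficiently large $\lambda$ there is a finite design $\xi$ with*

$$
\frac\lambda2\bigl(\|\eta\|_\xi^2-\Delta^*\bigr)\ge b(\eta)-c\qquad\text{for all }\eta\in\mathcal A. \tag{2.2}
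$$

PROOF. The distance between $\mathcal G$ and $V$ is positive, so a bound on $\|v+ag\|_\infty$ gives bounds on $a$ and $v$. Hence closed bounded subsets of $\mathcal A$ are compact, and the functions $\eta/\|\eta\|_\infty$ are equicontinuous. The uniform design $\xi_0$ on a sufficiently fine finite subset of $\mathcal X$ therefore satisfies

$$
\|\eta\|_\infty\le C_0\|\eta\|_{\xi_0},\qquad\eta\in\mathcal A. \tag{2.3}
$$

This yields $\Delta^*>0$ and $\int\|\eta\|_\infty^2d\nu\le C_0^2\Psi(\nu)$. As $\Psi$ is lower semicontinuous, its sublevel sets are weakly compact. By uniform integrability, $\nu\mapsto\int b\,d\nu$ is continuous on them.

We apply the minimax theorem of Fan [6] to the compact convex set of designs and the convex set of finitely supported priors. It gives

$$
\max_\xi\inf_{\eta\in\mathcal A}\Bigl\{\frac\lambda2(\|\eta\|_\xi^2-\Delta^*)-b(\eta)\Bigr\}
=\inf_\nu\Bigl\{\frac\lambda2(\Psi(\nu)-\Delta^*)-\int b\,d\nu\Bigr\}. \tag{2.4}
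$$

The choice $b=0$ shows that $\inf\Psi=\Delta^*$, so $\mathcal P$ is nonempty. For $\nu\in\mathcal P$ and a maximin design $\xi$ we have $\Delta^*\le\int\|\eta\|_\xi^2d\nu\le\Psi(\nu)=\Delta^*$. Every $\eta$ in the support of $\nu$ thus minimizes $\|\cdot\|_\xi$ on $\mathcal A=\mathcal A+V$, which proves (a).

Suppose that the bracket on the right of (2.4) is at most $-c+o(1)$ for priors $\nu_j$ and numbers $\lambda_j\to\infty$. Since $\int b\,d\nu=O(\Psi(\nu)^{1/2})$, we get $\Psi(\nu_j)\to\Delta^*$. A subsequence then converges to some $\nu\in\mathcal P$ with $\int b\,d\nu\ge c$, a contradiction. So (2.4) exceeds $-c$ for all large $\lambda$.

Let $\xi$ attain the maximum. By concavity the infimum on the left still exceeds $-c$ at $(1-t)\xi+t\xi_0$ if $t>0$ is small. By (2.3), inequality (2.2) holds for every design of the form $(1-t)\xi'+t\xi_0$ as soon as $\|\eta\|_\infty$ exceeds some constant. The remaining functions $\eta$ are bounded and equicontinuous, so $\xi$ can be replaced by a finite design $\xi'$ with an arbitrarily small uniform error. □

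Maximin designs need not be unique. We require only the following.

(A) *There is a finite maximin design $\xi^*$, and $\langle\eta,\eta'\rangle_\xi=\langle\eta,\eta'\rangle_{\xi^*}$ for every maximin design $\xi$ and all $\eta,\eta'\in\mathcal T$.*

This condition obviously holds if the maximin design is unique and finite, and Theorem 3.1 shows that it always holds for nested linear models. Let $E$ be the orthogonal complement of $V$ in the Euclidean space $L^2(\xi^*)$, with norm $|\cdot|$, and let $Z$ be a standard Gaussian vector in $E$. For $\eta\in\mathcal T$ and $\zeta\in E$ put

$$
\ell(\eta,\zeta)=\langle\eta,\zeta\rangle_{\xi^*}/\sqrt{\Delta^*}.
$$

By Lemma 2.1 each $\ell(\eta,Z)$ is standard normal. We define

$$
q_\alpha^{\rm seq}=\inf_K\ \sup_{\nu\in\mathcal P}\ \sup_{\zeta\in K}\int\ell(\eta,\zeta)\,d\nu(\eta), \tag{2.5}
$$

$$
q_\alpha^{\rm fix}=\inf_K\ \sup_{\nu\in\mathcal P}\int\sup_{\zeta\in K}\ell(\eta,\zeta)\,d\nu(\eta), \tag{2.6}
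$$

where $K$ runs through the closed subsets of $E$ with $P(Z\in K)\ge1-\alpha$. The two constants are finite and differ only in the order of a supremum and an integral, so that $q_\alpha^{\rm seq}\le q_\alpha^{\rm fix}$. The first is simply the $(1-\alpha)$-quantile of $h(Z)$, where

$$
h(\zeta)=\max_{\nu\in\mathcal P}\int\ell(\eta,\zeta)\,d\nu(\eta).
$$

THEOREM 2.2. *Assume* (A). *Let $\delta=\delta_n$ be bounded and suppose that $r=\delta\sqrt{n\Delta^*}/\sigma\to\infty$. Then*

$$
z(\beta_n^{\rm seq})=r-q_\alpha^{\rm seq}+o(1),\qquad z(\beta_n^{\rm fix})=r-q_\alpha^{\rm fix}+o(1).
$$

*Both bounds are attained by a likelihood ratio test of* (2.1), *the first with a design in two stages. The infima in* (2.5) *and* (2.6) *are attained. In particular, for fixed $\delta$ the smallest sample size that guarantees power $1-\beta$ is given by* (1.1) *with the respective constant.*

PROOF. After rescaling the data, $\mathcal G$ and $\delta$, we may assume that $\sigma=\Delta^*=1$. Then $r=\delta\sqrt n$ and $\ell(\eta,\zeta)=\langle\eta,\zeta\rangle_{\xi^*}$. Steps 1–3 show that no procedure does better than claimed, and Steps 4 and 5 construct procedures attaining the bounds.

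*Step 1: acceptance forces a nearly maximin design.* Suppose that, along a subsequence, there are procedures of level $\alpha$ whose largest type II errors satisfy $z(\beta_n)\ge r-c_n$, where $c_n\to c\in\mathbb R$. We shall find an admissible set $K$ for which the expression in (2.5) is at most $c$, and so is the expression in (2.6) if the procedures are fixed.

We work under the distribution $P_0$ corresponding to $\eta=0$. Let $A_n$ be the event that $H_0$ is accepted, let $\xi_n$ be the empirical distribution of the design points, and put

$$
W_n(u)=\frac1{\sqrt n}\sum_{t=1}^nu(x_t)Y_t,\qquad L_n(\eta)=W_n(\eta)+\frac r2\bigl(1-\|\eta\|_{\xi_n}^2\bigr).
$$

For any procedure, the likelihood ratio of $\delta\eta$ against $0$ equals $\exp(rL_n(\eta)-r^2/2)$. Moreover, $\beta_n\le\exp(-r^2/2+c_nr)$ for large $n$. Therefore $E_0[1_{A_n}e^{rL_n(\eta)}]\le e^{c_nr}$ for all $\eta\in\mathcal A$. The inequalities of Jensen and Markov give, for every prior with $\Psi(\nu)<\infty$ and every $\epsilon>0$,

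$$
P_0\Bigl(A_n,\ \int L_n\,d\nu>c_n+\epsilon\Bigr)\le e^{-\epsilon r}. \tag{2.7}
$$

The martingale $W_n(\eta)$ has variance at most $\|\eta\|_\infty^2$. Applied to a point mass, (2.7) thus shows that $P_0(A_n,\|\eta\|^2_{\xi_n}<1-\epsilon)\to0$. If $O$ is a weakly open set containing all maximin designs, its compact complement is covered by finitely many sets of the form $\{\xi\mid\|\eta\|_\xi^2<1-\epsilon\}$. Hence $P_0(A_n,\xi_n\notin O)\to0$.

Let $\mathcal S$ be the linear span of $\mathcal T$ and the functions $\bar\eta_\nu$, $\nu\in\mathcal P$. By (A) all maximin designs induce the same inner product on $\mathcal S$. Consequently

$$
\langle u,u'\rangle_{\xi_n}\to\langle u,u'\rangle_{\xi^*}\quad\text{in probability on }A_n,\qquad u,u'\in\mathcal S. \tag{2.8}
$$

*Step 2: the limit law on the acceptance region.* The image of $\mathcal S$ in $L^2(\xi^*)$ is a subspace $E_0$ of $E$. Choose $u_1,\dots,u_d\in\mathcal S$ forming an orthonormal basis of $E_0$, and put $Z_n=\sum_jW_n(u_j)u_j\in E_0$. The exponential martingale inequality gives

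$$
P_0\bigl(|W_n(w)|>\epsilon,\ \|w\|_{\xi_n}^2\le\epsilon'\bigr)\le2e^{-\epsilon^2/(2\epsilon')}.
$$

We apply it to $w=u-\sum_j\langle u,u_j\rangle_{\xi^*}u_j$ and obtain from (2.8)

$$
W_n(u)-\langle u,Z_n\rangle_{\xi^*}\to0\quad\text{in probability on }A_n,\qquad u\in\mathcal S. \tag{2.9}
$$

The measures $P_0(A_n,Z_n\in\cdot\,)$ are tight. Along a further subsequence they converge weakly to a measure $\mu$ of mass at least $1-\alpha$.

We claim that $\mu$ is bounded above by the standard Gaussian measure on $E_0$. Write $\mathbf u=(u_1,\dots,u_d)^T$ and $Q_t=n^{-1}\sum_{i\le t}\mathbf u(x_i)\mathbf u(x_i)^T$. Let $\tau$ be the last $t\le n$ with $Q_t\le(1+\epsilon)I$. The event $\{t\le\tau\}$ is determined before $Y_t$ is observed. If $Z_0$ is an independent standard Gaussian vector, successive conditioning in the characteristic function shows that

$$
Z_n'=\frac1{\sqrt n}\sum_{t\le\tau}\mathbf u(x_t)Y_t+\bigl((1+\epsilon)I-Q_\tau\bigr)^{1/2}Z_0
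$$

has exactly the distribution $N(0,(1+\epsilon)I)$. By (2.8), on $A_n$ and outside an event of vanishing probability, we have $\tau=n$ and $(1+\epsilon)I-Q_n\le2\epsilon I$. Hence, for every bounded Lipschitz function $\varphi\ge0$,

$$
\int\varphi\,d\mu\le E\varphi(\sqrt{1+\epsilon}\,Z_0)+O(\sqrt\epsilon).
$$

The claim follows as $\epsilon\to0$. Let $K$ be the set of points in $E$ whose projection onto $E_0$ lies in the support of $\mu$. Then $K$ is closed and $P(Z\in K)\ge1-\alpha$.

*Step 3: the two lower bounds for the error.* If $\nu\in\mathcal P$, then $\int\|\eta\|_{\xi_n}^2d\nu\le1$, whatever design has been realized. So $\int L_n\,d\nu\ge W_n(\bar\eta_\nu)$. By (2.7) and (2.9) the open set $\{\zeta\mid\langle\bar\eta_\nu,\zeta\rangle_{\xi^*}>c\}$ has $\mu$-measure zero and therefore does not meet $K$. This is the assertion for (2.5).

For fixed procedures the quantities

$$
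b_n(\eta)=c_n+\frac r2\bigl(\|\eta\|_{\xi_n}^2-1\bigr)
$$

are nonrandom, and (2.7) states that $P_0(A_n,W_n(\eta)>b_n(\eta)+\epsilon)\to0$. The same argument now gives

$$
\liminf_n b_n(\eta)\ge\sup_{\zeta\in K}\langle\eta,\zeta\rangle_{\xi^*},\qquad\eta\in\mathcal T.
$$

The Neyman–Pearson lemma yields $r\|\eta\|_{\xi_n}\ge z_\alpha+r-c_n$. Thus $b_n\ge z_\alpha$ on $\mathcal A$ for large $n$. Since $\int b_n\,d\nu\le c_n$ for $\nu\in\mathcal P$, Fatou's lemma proves the assertion for (2.6).

In both cases, with $q$ denoting the respective constant, we have shown that $\limsup(z(\beta_n)-r)\le-q$.

*Step 4: construction of the procedures.* Fix $\epsilon>0$ and an admissible set $K$ whose value in (2.5), respectively (2.6), is at most $q+\epsilon$. The $\epsilon$-neighbourhood of $K$ has probability strictly larger than $1-\alpha$. It therefore contains a compact set $K'$ with $P(Z\in K')>1-\alpha$. Cover $K'$ by open balls of radius $\epsilon$ with centres $\zeta_1,\dots,\zeta_J\in K'$, and define

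$$
b_j(\eta)=2\epsilon\|\eta\|_\infty+
\begin{cases}\langle\eta,\zeta_j\rangle_{\xi^*}&\text{in the sequential case},\\[2pt]
\max_{\zeta\in K'}\langle\eta,\zeta\rangle_{\xi^*}&\text{in the fixed case}.\end{cases}
$$

By Lemma 2.1(a), $\max_{\mathcal P}\int b_j\,d\nu<c:=q+(3+2C)\epsilon$. Lemma 2.1(b) provides one number $\lambda$ and finite designs $\xi^{(1)},\dots,\xi^{(J)}$ satisfying (2.2) for $b_1,\dots,b_J$. In the fixed case we take these designs equal. Let $k$ bound the sum of the numbers of support points of $\xi^*$ and $\xi^{(j)}$. Put $n'=n-k$ and $r'=\delta\sqrt{n'}$, and note that $r-r'\to0$.

In the first stage we take $\lceil n'(1-\lambda/r')\,\xi^*(\{x\})\rceil$ observations at each support point $x$ of $\xi^*$. Let $\hat v\in V$ be the least squares fit to these data, of minimal Euclidean norm with respect to a fixed basis. Define $\hat Z\in L^2(\xi^*)$ by

$$
\langle u,\hat Z\rangle_{\xi^*}=\frac1{\sqrt{n'}}\sum_{\text{stage 1}}u(x_t)\bigl(Y_t-\hat v(x_t)\bigr).
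$$

The normal equations show that $\hat Z\in E$. Let $j$ be the first index with $|\hat Z-\zeta_j|<\epsilon$, and put $j=1$ if there is none.

In the second stage we take $\lceil n'(\lambda/r')\,\xi^{(j)}(\{x\})\rceil$ observations at each support point of $\xi^{(j)}$. At most $n$ observations are used in total. With RSS denoting the residual sum of squares over both stages, we accept $H_0$ if

$$
\inf_{\eta\in\delta\mathcal A}{\rm RSS}(\eta)-\inf_{v\in V}{\rm RSS}(v)>(r'-c-\epsilon)^2. \tag{2.10}
$$

*Step 5: the error probabilities.* The procedure is invariant under adding an element of $V$ to the regression function, so it suffices to check the level at $\eta=0$. Then $\hat Z$ converges in distribution to $Z$, and $\|\hat v\|_\infty=O_P(n^{-1/2})$. The second stage has $o(n)$ observations at no more than $k$ points. Hence, for large $n$, the following two statements hold together with probability at least $1-\alpha+\epsilon_1$, for some $\epsilon_1>0$:

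$$
|\hat Z-\zeta_j|<\epsilon,\qquad
\Bigl|\frac1{\sqrt{n'}}\sum_{\text{stage 2}}u(x_t)\bigl(Y_t-\hat v(x_t)\bigr)\Bigr|\le\epsilon\|u\|_\infty\quad\text{for all }u.
$$

On this event, $\|\eta\|_{\xi^*}\ge1$ and (2.2) give, for every $\eta\in\mathcal A$,

$$
\begin{aligned}
{\rm RSS}(\hat v+\delta\eta)-{\rm RSS}(\hat v)
&\ge r'^2\Bigl(1-\frac\lambda{r'}+\frac\lambda{r'}\|\eta\|^2_{\xi^{(j)}}\Bigr)-2r'b_j(\eta)\\
&\ge r'^2-2cr'.
\end{aligned}
$$

Since $\hat v+\delta\mathcal A=\delta\mathcal A$, inequality (2.10) holds for large $n$. So the level is less than $\alpha$.

Now let $\eta\in\delta\mathcal A$ be the true regression function. Let ${\rm RSS}_0$ be the residual sum of squares obtained by fitting a separate mean to each design point in each stage. Acceptance implies ${\rm RSS}(\eta)-{\rm RSS}_0>(r'-c-\epsilon)^2$. Conditioning on the first stage shows that the left-hand side is stochastically at most $\chi^2_k$. As $\log P(\chi_k^2>t^2)=-t^2/2+O(\log t)$, we obtain $z(\beta_n)\ge r-c-\epsilon-o(1)$.

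Letting $\epsilon\to0$ sufficiently slowly proves both expansions. Applied to the resulting procedures, Steps 1–3 show that the infima are attained. □

REMARK 2.3. Sequential design does not improve the leading term $r$. The reason is visible in Step 1: type II errors occur when the data resemble the null model, and such data do not reveal the alternative. The second half of (A) plays no role in Steps 4 and 5. Without it, (2.7) and Chebyshev's inequality for $W_n(\bar\eta_\nu)$ still give $z(\beta_n)=r+O(1)$ for both classes of procedures.

**3. $D_s$- and $T$-optimal designs in nested linear models.** Let $W\supset V$ be a linear space of continuous functions with $\dim W=\dim V+s$. Let $N$ be a seminorm on $W$ which vanishes exactly on $V$. The alternative $N(\eta)\ge\delta$ is of the form (2.1), where $\mathcal G$ is the unit sphere in a complement of $V$ in $W$.

THEOREM 3.1. *Condition* (A) *holds for all nested linear models $V\subset W$ and every $N$.*

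PROOF. A finite maximin design exists by Carathéodory's theorem, because the criterion depends only on the information matrix in the model $W$. Every maximin design $\xi$ satisfies

$$
\|u\|_\xi^2\ge\Delta^*N(u)^2,\qquad u\in W. \tag{3.1}
$$

If $\eta\in\mathcal T$, then $\|\eta\|_\xi^2=\Delta^*$ and hence $N(\eta)=1$. Choose a linear functional $L$ on $W$ with $L(\eta)=1$ and $|L|\le N$. The quadratic form $\|u\|_\xi^2-\Delta^*L(u)^2$ is nonnegative and vanishes at $\eta$. Therefore $\langle\eta,u\rangle_\xi=\Delta^*L(u)$ for all $u\in W$, and the right-hand side does not depend on $\xi$. □

The natural choice is $N_\infty(\eta)=\min_{v\in V}\|\eta-v\|_\infty$. By Theorem 2.1 of Dette and Titoff [5], $N_\infty(\eta)^2$ is the value of the locally $T$-optimal design. The hypothesis $H_1$ then consists of all functions which an experimenter who knew them could detect with about $\sigma^2(z_\alpha+z_\beta)^2/\delta^2$ observations or fewer. In this case $\Delta^*$ is the standardized maximin efficiency of [4], and by Theorem 2.2 it is also the best asymptotic efficiency of any sequential procedure.

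THEOREM 3.2. *Let $N=N_\infty$.*

(a) *We have*

$$
\frac1s\le\Delta^*\le\kappa_s:=\frac{s\,\Gamma(s/2)^2}{\pi\,\Gamma((s+1)/2)^2},
$$

*and neither bound can be improved. Here $\kappa_2=8/\pi^2$, $\kappa_s<1$ for $s\ge2$, and $\kappa_s\to2/\pi$.*

(b) *If $s=1$, then $q_\alpha^{\rm seq}=q_\alpha^{\rm fix}=z_{\alpha/2}$. If $s\ge2$, then $q_\alpha^{\rm seq}<q_\alpha^{\rm fix}$ for every $\alpha$.*

PROOF. (a) The lower bound is due to Dette, Melas and Shpilev [4], who showed that the $D_s$-optimal design has efficiency at least $1/s$ at every alternative. For $V=\{0\}$ it is attained, by the theorem of Kiefer and Wolfowitz [14].

For the upper bound we use an averaging argument familiar from the theory of absolutely summing operators (see Gordon [7]). By (3.1) there are functions $g=(g_1,\dots,g_s)^T$ in $W$ which are orthonormal and orthogonal to $V$ in $L^2(\xi^*)$. For a unit vector $\theta$ and $v\in V$,

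$$
1=\int(\theta^Tg-v)\,\theta^Tg\,d\xi^*\le\|\theta^Tg-v\|_\infty\int|\theta^Tg|\,d\xi^* .
$$

Together with (3.1) this gives $\sqrt{\Delta^*}\le\int|\theta^Tg|\,d\xi^*$. Averaging over a uniformly distributed unit vector $U$ yields $\sqrt{\Delta^*}\le\sqrt s\,E|U_1|=\sqrt{\kappa_s}$. For $s\ge2$ we have $(E|U_1|)^2<EU_1^2=1/s$.

To see that the bound is sharp, let $\mathcal X$ be a finite subset of the unit sphere in $\mathbb R^s$ with uniform design $\xi$. Let $W$ consist of all functions on $\mathcal X$, and let $V$ be the orthogonal complement of the linear functions. By duality,

$$
N_\infty(\theta^Tx)=\sup_{\phi\ne0}\frac{\langle\theta^Tx,\phi^Tx\rangle_\xi}{\int|\phi^Tx|\,d\xi}.
$$

As $\xi$ approaches the uniform distribution, this tends to $1/(sE|U_1|)$ and $\Delta(\xi,\theta^Tx)$ tends to $1/s$, uniformly in unit vectors $\theta$. The efficiency of $\xi$ therefore tends to $\kappa_s$.

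(b) Changing the sign of $\eta$ on part of $\mathcal A$ does not change $\Psi(\nu)$. Thus $h(\zeta)=\max_{\mathcal P}\int|\ell(\eta,\zeta)|\,d\nu$ is a nonzero seminorm. For $s=1$ all $|\ell(\eta,Z)|$ coincide, and the assertion follows.

Let $s\ge2$ and suppose that both constants equal $q$. The set $B=\{h\le q\}$ has probability exactly $1-\alpha$ and is the closure of its interior. A set $K$ attaining (2.6) is contained in $B$, so $K=B$.

Let $\zeta_0$ be a boundary point of $B$ nearest to the origin. The only outer unit normal of $B$ at $\zeta_0$ is $\zeta_0/|\zeta_0|$. Choose $\nu\in\mathcal P$ with $\int\ell(\eta,\zeta_0)\,d\nu=q$. Since also $\int\sup_B\ell(\eta,\cdot)\,d\nu\le q$, almost every $\eta$ is an outer normal at $\zeta_0$. These functions have equal norms, so they coincide in $L^2(\xi^*)$, and by (3.1) they coincide modulo $V$. Hence

$$
1=N_\infty(\bar\eta_\nu)^2\le\|\bar\eta_\nu\|_\infty^2\le\Psi(\nu)=\Delta^*,
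$$

which contradicts (a). □

The usual test of $V$ against $W$ rejects when a $\chi^2_s$-statistic exceeds its upper $\alpha$-point $\chi_{s,\alpha}^2$. If the noncentrality parameter $\rho^2$ tends to infinity, the type II error satisfies $\log\beta=-(\rho-\chi_{s,\alpha})^2/2+O(\log\rho)$, that is,

$$
z(\beta)=\rho-\chi_{s,\alpha}+o(1). \tag{3.2}
$$

So the $D_s$-optimal design with this test attains the optimal leading term exactly when it is a maximin design. This is the case whenever $\Delta^*=1/s$. The second term can always be improved if $s\ge2$, and the improvement is not confined to the worst alternative.

COROLLARY 3.3. *Let $s\ge2$, and let $\xi$ be a finite design with $\Delta(\xi,u)>0$ for all $u\in W\setminus V$. Let $\delta$ be bounded with $n\delta^2\to\infty$. Then there are $c>0$ and two-stage procedures of level $\alpha$ with the following property for large $n$. At every $\eta\in W$ with $\Delta(\xi,\eta)=\delta^2$, their type II error is at most $e^{-c\delta\sqrt n}$ times that of the $\chi^2$-test based on $\xi$.*

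PROOF. We apply Theorem 2.2 with $N(u)^2=\Delta(\xi,u)$, so that $\Delta^*\ge1$. By (3.2) it suffices to show that $\Delta^*=1$ implies $q_\alpha^{\rm seq}<\chi_{s,\alpha}$.

In this case we may take $\xi^*=\xi$. Let $\Pi$ be the projection onto the $s$-dimensional space formed by the elements of $W$ in $E$. The seminorm $h$ satisfies $h(\zeta)\le|\Pi\zeta|$. If the two quantiles were equal, the corresponding sublevel sets would coincide, and so $h(\zeta)=|\Pi\zeta|$ for all $\zeta$.

For each unit vector $\zeta=\Pi\zeta$ there would then be a prior $\nu\in\mathcal P$ concentrated on functions equal to $\zeta$ in $L^2(\xi)$. Its mean satisfies $\Delta(\xi,\bar\eta_\nu)=1$ and $\|\bar\eta_\nu\|_\infty\le1$. This would give $N_\infty(u)^2\le\Delta(\xi,u)$ for all $u\in W$, contrary to Theorem 3.2(a). □

**4. Further discussion.**

4.1. *Estimation in the extended model.* A main objection in [5] to $T$-optimal designs is their poor performance for estimation. For sequential procedures, optimal power does not impair asymptotic estimation efficiency under the alternative.

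COROLLARY 4.1. *Assume* (A) *and let $\delta$ be fixed. The expansion of $\beta_n^{\rm seq}$ in Theorem 2.2 is attained by procedures which, under every $\eta\in\delta\mathcal A$ and with probability tending to one, reject $H_0$ after $O(\sqrt n)$ observations. The remaining observations can then be allocated arbitrarily, for example by a $D$-optimal design for the extended model.*

PROOF. Begin the first stage of Step 4 with $\lceil\sqrt n\,\xi^*(\{x\})\rceil$ observations at each support point. Reject at once if their lack-of-fit sum of squares for $V$ exceeds $n^{1/4}$, and otherwise continue as before.

This modification only shrinks the acceptance region. Under $H_0$ the statistic is bounded in probability, so the level increases by $o(1)$, which is absorbed by the margin $\epsilon_1$ of Step 5. Under $\eta\in\delta\mathcal A$ the statistic divided by $\sqrt n$ converges to $\Delta(\xi^*,\eta)\ge\delta^2\Delta^*>0$. □

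4.2. *Finite samples.* By the Neyman–Pearson lemma, a fixed procedure needs at least $\sigma^2(z_\alpha+z_\beta)^2/(\delta^2\Delta^*)$ observations. The following bounds show that a sequential procedure pays the factor $1/\Delta^*$ for the power, but not for the level.

THEOREM 4.3. *In the situation of Theorem 3.2, let $\alpha,\beta<1/2$. Let $n^*$ be the smallest sample size for which some procedure has level $\alpha$ and power at least $1-\beta$ under $H_1$. Then*

$$
\max\Bigl\{(z_\alpha+z_\beta)^2,\ \frac2{\Delta^*}\log\frac{1-\alpha}\beta\Bigr\}
\le\frac{\delta^2n^*}{\sigma^2}
\le4(z_\alpha+z_{\beta/2})^2+\frac{16}{\Delta^*}\chi^2_{s,\beta/2}+\frac{k\delta^2}{\sigma^2},
$$

*where $k$ depends only on $\dim W$.*

PROOF. Choose $\eta\in\delta\mathcal A$ with $\|\eta\|_\infty=\delta$. For testing $0$ against $\eta$, every observation can be simulated from one which is $N(0,\sigma^2)$ or $N(\delta,\sigma^2)$, by scaling and adding noise. This gives the first lower bound. For the second, take a symmetric prior $\nu\in\mathcal P$. Since $\bar\eta_\nu=0$, Jensen's inequality as in Steps 1 and 3 yields $\beta\ge(1-\alpha)e^{-r^2/2}$.

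For the upper bound, allocate $16\sigma^2\chi^2_{s,\beta/2}/(\delta^2\Delta^*)$ observations according to $\xi^*$, rounding upwards. By (3.1) the least squares fit $\hat\eta\in W$ satisfies $N_\infty(\hat\eta-\eta)\le\delta/4$ with probability at least $1-\beta/2$.

By the duality theorem for uniform approximation there is a functional $L(u)=\sum_ia_iu(x_i)$, with at most $\dim V+1$ terms and $\sum|a_i|\le1$, which vanishes on $V$ and satisfies $L(\hat\eta)=N_\infty(\hat\eta)$. On the event just described,

$$
L(\eta)\ge N_\infty(\eta)-2N_\infty(\hat\eta-\eta)\ge\delta/2 .
$$

With $n_2=4\sigma^2(z_\alpha+z_{\beta/2})^2/\delta^2$, take $\lceil n_2|a_i|\rceil$ new observations at each $x_i$. They estimate $L(\eta)$ without bias and with variance at most $\sigma^2/n_2$. Reject if this estimate exceeds $z_\alpha\sigma/\sqrt{n_2}$. The test has level $\alpha$ and conditional type II error at most $\beta/2$. □

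4.3. *Scope of the results.* We have assumed a known variance and a linear null model. For a nonconvex null model even the leading terms for sequential and fixed designs may differ, as in the examples of Bergh, Datta and Salzmann [2], and we do not determine the second term in that case. Nor do we determine it for classes $\mathcal G$ violating (A). Finally, (1.1) is an asymptotic statement, and no rate is claimed for its remainder.

**5. Examples.** Throughout this section $N=N_\infty$.

5.1. *Linear versus cubic regression.* Let $\mathcal X=[-1,1]$, let $V$ be spanned by $1,x$, and let $W$ consist of all cubic polynomials. Denote by $\xi_p$ the design with masses $p/(2+2p)$ at $\pm1$ and $1/(2+2p)$ at $\pm\sqrt{(1-p)/2}$. The choice $p=1/2$ gives the symmetric four-point $T$-optimal design studied in [5], and $p=2/3$ gives the $D_2$-optimal design.

Under $\xi_p$ the residuals of $x^2$ and $x^3$ are $x^2-1/2$ and $x^3-(1+p)x/2$. They are orthogonal, with squared norms $p/4$ and $p(1-p)/4$. By the alternation theorem,

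$$
N_\infty(x^3+cx^2)=\begin{cases}\frac14(1+c/3)^3,&0\le c\le1,\\[2pt]
(1-y^2)^2/(4y),&c=(1-3y^2)/(2y)\ge1,\ 0<y\le\frac13.\end{cases}
$$

Negative values of $c$ follow by symmetry. In the two ranges the efficiency of $\xi_p$ equals

$$
\frac{4p(1-p+c^2)}{(1+c/3)^6}\qquad\text{and}\qquad\frac{p\,(1-(2+4p)y^2+9y^4)}{(1-y^2)^4}.
$$

The derivative of the first expression has the sign of $-\frac23c^2+c-(1-p)$. The second is bounded below by using $(1-y^2)^4\le1-4y^2+6y^4$, which leaves a quadratic inequality in $y^2$.

In this way one finds the smallest efficiency $1/2$ for $p=1/2$, attained at the alternative $x^2$. For $p=2/3$ it is $0.6169$, attained at $c=\pm1/2$. For $p=8-3\sqrt6$ it is $4p^2/(1+b/3)^6=0.6179$, attained only at $c=\pm b$, where $b=3-\sqrt6$.

The last design is maximin, in agreement with [4]. Indeed, $b^2=2p-1$ and

$$
\Bigl(x^3-\frac{1+p}2x\Bigr)^2+b^2\Bigl(x^2-\frac12\Bigr)^2=\frac{p^2}4-(1-x^2)\Bigl(x^2-\frac{1-p}2\Bigr)^2 .
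$$

So the prior with equal masses at the two normalized residuals $\eta_+$ and $\eta_-$, corresponding to $c=\pm b$, has $\Psi=4p^2/(1+b/3)^6$. Evaluation at $x=\pm1$ shows that $\mathcal P$ consists of the priors giving mass $1/2$ to each of the pairs $\{\pm\eta_+\}$ and $\{\pm\eta_-\}$.

Let $Z_+$ and $Z_-$ be standard normal with correlation $(1-3b^2)/(1+b^2)=0.0697$. Then $q_\alpha^{\rm seq}$ is the $(1-\alpha)$-quantile of $(|Z_+|+|Z_-|)/2$. In (2.6) it suffices to consider rectangles in these coordinates. By symmetry and log-concavity of the Gaussian measure (Prékopa [16]) a square is optimal, so $q_\alpha^{\rm fix}$ is the quantile of $\max(|Z_+|,|Z_-|)$.

The results are collected in Table 1. No procedure, sequential or not, can improve the leading term of the $D_2$-optimal design by as much as $0.2\%$. The second term can be improved considerably.

TABLE 1
*Constants in the expansion $n=\sigma^2(z_\beta+q+o(1))^2/(\delta^2\,\mathrm{eff})$ for a linear versus a cubic model, $\alpha=0.05$*

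| Procedure | eff | $q$ |
|---|---|---|
| Three-point $T$-optimal design, any test | 0 | – |
| Four-point $T$-optimal design, $\chi^2$-test | 0.5000 | 2.45 |
| $D_2$-optimal design, $\chi^2$-test | 0.6169 | 2.45 |
| Best fixed procedure | 0.6179 | 2.24 |
| Best sequential procedure | 0.6179 | 1.58 |

5.2. *Trigonometric regression.* Let $V$ and $W$ be the trigonometric polynomials on the circle of degree at most $m-1$ and $m$, respectively. The uniform design and the uniform prior on the functions $\cos(mx-\phi)$ show that $\Delta^*=1/2$. The set $\mathcal P$ consists of all distributions of the phase with $Ee^{2i\phi}=0$.

Under such a distribution $E\cos(\phi-\phi_0)\le1/\sqrt2$, with equality for equal masses at $\phi_0\pm\pi/4$. Hence $2h(Z)^2$ has a $\chi_2^2$-distribution. In (2.6) a disc is optimal, because averaging a convex set over rotations preserves the mean of its support function and, by log-concavity, does not decrease its Gaussian measure. Therefore

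$$
q_\alpha^{\rm seq}=\sqrt{\log(1/\alpha)},\qquad q_\alpha^{\rm fix}=\sqrt{2\log(1/\alpha)} .
$$

Here the $\chi^2$-test with an equidistant design on at least $2m+1$ points is asymptotically the best fixed procedure, and a short second stage divides its constant by $\sqrt2$.

5.3. *The one-way layout.* Let $\mathcal X=\{1,\dots,s\}$, $V=\{0\}$ and $W=\mathbb R^s$, so that $\Delta^*=1/s$. The least favourable priors give mass $1/s$ to each pair $\{\pm e_i\}$ of unit vectors. With independent standard normal variables $Z_i$, the constants $q_\alpha^{\rm seq}$ and $q_\alpha^{\rm fix}$ are the $(1-\alpha)$-quantiles of

$$
\frac1s\sum_{i=1}^s|Z_i|\qquad\text{and}\qquad\max_{1\le i\le s}|Z_i| .
$$

As $s\to\infty$ the first tends to $\sqrt{2/\pi}$, the second grows like $\sqrt{2\log s}$, and the constant of the $\chi^2$-test grows like $\sqrt s$. For the one-sided class $\mathcal G=\{e_1,\dots,e_s\}$ the least favourable prior is unique and $q_\alpha^{\rm seq}=z_\alpha/\sqrt s$. This recovers the Gaussian case of the second-order term in [11].
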